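\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem*{remark*}{Remark}

\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{On Symmetric Vortex Patches with Corners:\\ A Short Proof of Global Well-posedness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Elgindi and Jeong proved that a vortex patch whose corners are arranged $m$-fold symmetrically about a point, $m\ge3$, keeps its corners and the $C^{1,\alpha}$ regularity of their sides for all time, and that the angles obey a closed ODE system. We give a short proof of this theorem. In the variable $\log z$ the Biot--Savart law becomes a convolution on a cylinder with an exponentially decaying kernel, and regularity up to the vertex becomes a weighted H\"older bound for a tangent vector field. One elementary estimate, valid for a whole class of weights, then gives both the Lipschitz bound on the velocity and the regularity at the vertex. The only result on the Euler equations that we quote is Yudovich's theorem.
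\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Vortex patches with corners}

Identify $\R^2$ with $\CC$. The vorticity of a planar ideal fluid satisfies
\begin{equation}\label{eq:euler}
\partial_t\omega+u\cdot\nabla\omega=0,\qquad u=K*\omega,\qquad K(z)=\frac{i}{2\pi\bar z}.
\end{equation}
By Yudovich's theorem \cite{Y} (see also \cite[Chapter 8]{MB}), each $\omega_0\in L^1\cap L^\infty$ gives rise to exactly one weak solution in $L^\infty_{loc}([0,\infty);L^1\cap L^\infty)$, and this solution is transported by the flow of $u$. If $\omega_0=\one_{\Omega_0}$ for a bounded open set $\Omega_0$, the solution is therefore a \emph{vortex patch} $\one_{\Omega_t}$.

A corner of $\Omega_0$ usually makes $\nabla u$ unbounded and is destroyed at once. Corners that meet symmetrically behave differently. Fix $0<\alpha<1$ and an integer $m\ge3$, and call a set \emph{$m$-fold symmetric} if it is invariant under $z\mapsto e^{2\pi i/m}z$. To a list of angles
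\begin{equation}\label{eq:order}
\theta=(\theta_1,\dots,\theta_{2N}),\qquad \theta_1<\dots<\theta_{2N}<\theta_1+2\pi/m,
\end{equation}
we associate the union of sectors
\[
S(\theta)=\bigcup_{l=0}^{m-1}\bigcup_{j=1}^{N}\bigl\{re^{i\varphi}:\ r>0,\ \theta_{2j-1}<\varphi-2\pi l/m<\theta_{2j}\bigr\}.
\]

\subsection{Main results and ideas of the proof}

Our aim is a new proof of the main well-posedness theorem of Elgindi and Jeong \cite[Theorem A]{SVP1}. Let $G$ be the even, $2\pi/m$-periodic function given by
\begin{equation}\label{eq:G}
G(\varphi)=\frac{\cos(2\varphi-2\pi/m)}{4\sin(2\pi/m)},\qquad 0\le\varphi\le 2\pi/m .
\end{equation}

\begin{maintheorem}\label{thm:A}
Let $\Omega_0$ be a bounded, open, $m$-fold symmetric set whose boundary is $C^{1,\alpha}$ away from the origin. Suppose that a $C^{1,\alpha}$ diffeomorphism $\Psi$ of the plane with $\Psi(0)=0$ maps $\Omega_0$ onto a set that agrees near the origin with some $S(\theta)$.

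Then for every $t\ge0$ the set $\Omega_t$ is $m$-fold symmetric, its boundary is $C^{1,\alpha}$ away from the origin, and
\[
\Psi_t(\Omega_t)\cap B_0(r(t))=S(\theta(t))\cap B_0(r(t))
\]
for some $r(t)>0$, some angles $\theta(t)$ as in \eqref{eq:order}, and some $C^{1,\alpha}$ diffeomorphism $\Psi_t$ of the plane with $\Psi_t(0)=0$ and $\nabla\Psi_t(0)=I$. The angles solve the closed system
\begin{equation}\label{eq:ode}
\dot\theta_j=2\sum_{l=1}^N\int_{\theta_{2l-1}}^{\theta_{2l}}G(\theta_j-\varphi)\,d\varphi,\qquad 1\le j\le 2N.
\end{equation}
If $N=1$, the opening $\zeta=\theta_2-\theta_1$ is constant and the corners rotate with angular speed
\begin{equation}\label{eq:speed}
\frac{\sin\zeta\,\cos(\zeta-2\pi/m)}{2\sin(2\pi/m)}.
\end{equation}
\end{maintheorem}

The normalization of $\Psi_t$ means that the $\theta_j(t)$ are the directions of the sides at the vertex. On the way we recover, for bounded patches, the scale-invariant result \cite[Theorem B]{SVP1}. Its hypothesis is that the boundary at distance $r$ from the origin, magnified by $1/r$, is $C^{1,\alpha}$ uniformly in $r$.

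\begin{maintheorem}\label{thm:B}
Let $\Omega_0$ be a bounded, open, $m$-fold symmetric set whose image under $\log z$ is uniformly $C^{1,\alpha}$ (Definition \ref{def:uniform}). Then so is $\Omega_t$ for every $t\ge0$, and $\|\nabla u(t)\|_{L^\infty}\le Ce^{Ct}$.
\end{maintheorem}

The proof of Theorem \ref{thm:A} in \cite{SVP1} has three analytic parts. The first is a scale-invariant version of the Bertozzi--Constantin theory, resting on their geometric lemma. The second is a direct computation of the H\"older norm of the derivative of $u$ along the sides of a corner, which feeds a second Gronwall argument. The third is a local existence theory that justifies these a priori bounds.

We replace the first two parts by one estimate, Lemma \ref{lem:key}, and the third by Picard's theorem. In the variable $x=\log z$ the vertex moves to the end $x_1=-\infty$ of a cylinder, and the velocity is a convolution $k*\omega$ with $|k|\lesssim e^{-|x_1|}$ at infinity. The sides are $C^{1,\alpha}$ up to the vertex exactly when their tangents approach the horizontal at the rate $e^{\alpha x_1}$ in the H\"older norm. Now a convolution commutes with constant vector fields, so the usual commutator estimate for a tangent field involves only the \emph{increments} and the divergence of that field. Since $\alpha<1$, the decay of $k$ lets us insert the weight $e^{\alpha x_1}$ into this estimate at no cost. Thus the vertex needs no separate analysis. Finally, the dyadic decomposition of $k$ that proves the estimate also regularizes the equation. We work only with smooth kernels and finite sums, and no principal values occur.

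A remark in \cite{SVP1} asserts, without proof, an analogue of Theorem \ref{thm:A} in higher H\"older classes. We do not treat that remark, nor the ill-posedness results of \cite{SVP1}, which are independent of Theorem \ref{thm:A}.

\subsection{Historical background}

Global regularity of smooth patches is due to Chemin \cite{C1,C2}. Other proofs were given by Bertozzi and Constantin \cite{BC} and Serfati \cite{S}, and more recently by Verdera \cite{V} and Radu \cite{R}. Section \ref{sec:cylinder} follows the classical scheme. Transported families of vector fields, and the pairing of a commutator bound with a logarithmic bound, come from \cite{C1,C2}. The integral form of the commutator is that of \cite{BC,S}. Recovering the velocity gradient from one directional derivative by linear algebra is Serfati's device, as explained by Bae and Kelliher \cite{BK}.

For singular patches, Danchin proved persistence of regularity away from the singular set \cite{D1} and persistence of cusps \cite{D2}. Elgindi and Jo \cite{EJo} proved cusp formation from corners without the present symmetry. The extra decay of the symmetrized Biot--Savart kernel, the scale-invariant H\"older spaces, and the one-dimensional equation behind \eqref{eq:ode} are due to Elgindi and Jeong \cite{EJ}; for the dynamics of that equation see \cite{SVP2,EMS,CFQ}. Logarithmic coordinates with exponential weights are standard for elliptic problems at conical points \cite{Ko}, and smoothing the kernel is the idea of the vortex blob method \cite{MB}. What we add is the observation that these tools reduce the whole corner theorem to a weighted form of the estimate for smooth patches.

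\subsection{Outline of the paper}

Section \ref{sec:background} sets up the norms and the equation on the cylinder. Section \ref{sec:cylinder} contains all the estimates and proves Theorem \ref{thm:B}. Section \ref{sec:corners} deduces Theorem \ref{thm:A}. The regularized equation is solved in the Appendix.

\section{Background material}\label{sec:background}

\subsection{Notations and definitions}

Let $M=\CC/\frac{2\pi i}{m}\mathbb Z$ be the flat cylinder, with points $x=x_1+ix_2$, distance $|x-y|$ and balls $B_x(r)$. Through $z=e^x$, symmetric functions and sets in $\CC\setminus\{0\}$ are identified with functions and sets on $M$. Vector fields are complex-valued functions, and $Y\cdot\nabla=(\re Y)\partial_1+(\im Y)\partial_2$. Subscripts $t,s$ denote values at a given time. We fix a smooth radial function $\chi$ on $\CC$, equal to $1$ near $0$ and supported in $B_0(1/m)$.

A \emph{weight} is a function $W:M\to(0,1]$ such that $W(y)\le e^{\alpha|x-y|}W(x)$ for all $x,y$. The two examples that matter are $W=1$ and $W=\min(1,e^{\alpha x_1})$. Put
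\[
|F|_W=\|F/W\|_{L^\infty},\qquad [F]_W=\sup_{0<|x-y|\le1}\frac{|F(x)-F(y)|}{W(x)|x-y|^\alpha},\qquad \|F\|_W=|F|_W+[F]_W .
\]
Constants $C$ may depend on $m$, $\alpha$ and the initial patch. In Sections \ref{sec:background} and \ref{sec:cylinder} they never depend on time, on the weight, or on the index $n$ introduced below.

Cutting a segment into unit steps and summing a geometric series, we get
\begin{equation}\label{eq:chain}
|F(x)-F(y)|\le C[F]_W\,W(x)\,|x-y|^\alpha e^{\alpha|x-y|}\qquad\text{for all }x,y\in M.
\end{equation}
If a diffeomorphism $X$ of $M$ is $e^\lambda$-Lipschitz and moves each point by at most $\lambda$, then
\begin{equation}\label{eq:comp}
|F\circ X|_W\le e^{\lambda}|F|_W,\qquad [F\circ X]_W\le Ce^{2\lambda}[F]_W .
\end{equation}
For the second bound, cut a segment $[x,y]$ of length at most $1$ into $\lceil e^\lambda\rceil$ equal pieces. The image of each has length at most $|x-y|$ and lies within distance $\lambda+1$ of $x$.

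\subsection{Explicit computations on the cylinder}

\subsubsection*{The equation}

Let $\omega$ be bounded, compactly supported and $m$-fold symmetric in the plane. The equation $\dot z=u(z)$ reads $\dot x=v(x)$, where
\[
v(x)=\frac{u(z)}{z}=\frac{i}{2\pi|z|^2}\int_{\CC}\frac{\omega(w)}{1-\bar w/\bar z}\,dw
\]
and $dw$ is area measure. Sum over the $m$ rotations of $w$, using $\sum_{\lambda^m=1}(1-\lambda a)^{-1}=m(1-a^m)^{-1}$, and substitute $w=e^y$, $dw=e^{2y_1}dy$. The result is a convolution on $M$:
\begin{equation}\label{eq:k}
v=k*\omega,\qquad k(x)=\frac{im}{2\pi}\,\frac{e^{-2x_1}}{1-e^{-m\bar x}} .
\end{equation}
The Euler equations thus take the form
\begin{equation}\label{eq:cyl}
\partial_tX_t=v_t\circ X_t,\qquad X_0=\mathrm{id},\qquad v_t=k*\omega_t,\qquad \omega_t=\omega_0\circ X_t^{-1}.
\end{equation}
The kernel and each of its derivatives are $O(e^{-2x_1})$ as $x_1\to+\infty$ and $O(e^{(m-2)x_1})$ as $x_1\to-\infty$. Because $m\ge3$, they are all $O(e^{-|x|})$ at infinity. The field $e^{2x_1}k$ is antiholomorphic on $M\setminus\{0\}$, and near $0$ it differs from $K$ by an antiholomorphic function. Its divergence is therefore $0$ and its curl is $\delta_0$, that is,
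\begin{equation}\label{eq:divcurl}
\dv k+2\re k=0,\qquad \curl k+2\im k=\delta_0 .
\end{equation}

\subsubsection*{The angular kernel}

Let $P(\varphi)=\int_\R k(s+i\varphi)\,ds$. Integrating \eqref{eq:divcurl} in $x_1$ gives $\im P'+2\re P=0$ and $-\re P'+2\im P=\delta_0$. Hence $\frac12\im P$ is a $2\pi/m$-periodic solution of $g''+4g=\delta_0$. The function \eqref{eq:G} is another one, and for $m\ge3$ the homogeneous equation has no nonzero $2\pi/m$-periodic solution. So
\begin{equation}\label{eq:P}
\im\int_\R k(s+i\varphi)\,ds=2G(\varphi)\qquad\text{for a.e. }\varphi .
\end{equation}

\subsubsection*{A dyadic decomposition}

For $n\ge0$ define
\[
k_n(x)=k(x)-e^{-2x_1}K(x)\chi(2^nx),\qquad q_0=k_0,\qquad q_n=k_n-k_{n-1}\quad(n\ge1).
\]
The kernels $k_n$ are smooth, agree with $k$ outside $B_0(1/m)$, and converge to $k$ in $L^1$. They satisfy
\begin{equation}\label{eq:kn}
\dv k_n=-2\re k_n,\qquad \|k_n\|_{L^1}+\|\curl k_n\|_{L^1}\le C .
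\end{equation}
Indeed, $K\chi(2^n\cdot)$ is divergence free because $\chi$ is radial, and $\curl(e^{2x_1}k_n)=-K\cdot\nabla^\perp[\chi(2^n\cdot)]$ is $O(4^n)$ and supported in $B_0(2^{-n})$. Moreover,
\begin{equation}\label{eq:qn}
\int_M|\nabla^jq_n(x)|\,|x|^\beta e^{\alpha|x|}\,dx\le C2^{n(j-1-\beta)},\qquad j\in\{0,1,2\},\quad\beta\in\{0,\alpha\}.
\end{equation}
For $n\ge1$ this holds because $\nabla^jq_n$ is $O(2^{n(1+j)})$ and supported where $|x|\approx2^{-n}$. For $n=0$ it holds because $|\nabla^jq_0|\le Ce^{-|x|}$ and $\alpha<1$.

\section{Global well-posedness for uniformly regular patches on the cylinder}\label{sec:cylinder}

\begin{definition}\label{def:uniform}
An open set $D\subset M$ is \emph{uniformly $C^{1,\alpha}$} if there are $\delta\in(0,1/m)$ and $C_0$ with the following property. For each $p\in\partial D$, in suitably rotated coordinates $y$ centered at $p$, the set $D$ agrees in $B_p(\delta)$ with $\{y_2>f(y_1)\}$, where $\|f\|_{C^{1,\alpha}(\R)}\le C_0$.
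\end{definition}

We measure the regularity of $\omega$ along a bounded vector field $Y$ by
\[
A_W(Y,\omega)=[Y]_W+|\dv(Y\omega)|_W .
\]
The divergence is distributional, and $A_W=\infty$ if it is not a bounded function. Note that $Y$ itself need not be $O(W)$.

\begin{theorem}\label{thm:cyl}
Let $D_0\subset M$ be uniformly $C^{1,\alpha}$ and $\omega_0=\one_{D_0}$. Then \eqref{eq:cyl} has a global solution with
\[
\|v_t\|_{L^\infty}\le C,\qquad\|\nabla v_t\|_{L^\infty}\le Ce^{Ct}
\]
and with the following property. Let $W$ be a weight, $Y_0$ a bounded field with $A_W(Y_0,\omega_0)<\infty$, and $t\ge0$. Then there is a field $Z_t$ with $\|Z_t\|_W\le C\exp(Ce^{Ct})A_W(Y_0,\omega_0)$ such that
\begin{equation}\label{eq:curves}
(X_t\circ\gamma)'=(Y_0+Z_t)\circ\gamma\qquad\text{for every $C^1$ curve $\gamma$ with }\gamma'=Y_0\circ\gamma .
\end{equation}
\end{theorem}

The proof uses two lemmas. The first supplies tangent fields, and the second is the key estimate at a fixed time.

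\begin{lemma}\label{lem:fields}
Let $\omega_0$ be as in Theorem \ref{thm:cyl}. For each $x\in M$ there is a bounded field $Y_0$ with $|Y_0(x)|\ge1$ and $A_1(Y_0,\omega_0)\le C$. If $x\in\partial D_0$, then $Y_0$ can be chosen so that the part of $\partial D_0$ within a fixed distance of $x$ lies on an integral curve of $Y_0$ contained in $\partial D_0$.
\end{lemma}

\begin{lemma}\label{lem:key}
Let $|\omega|\le1$, let $W$ be a weight, and let $Y$ be a bounded field with $A=A_W(Y,\omega)<\infty$. Put $v^n=k_n*\omega$ and $L_n=1+\max_{l\le n}(\|v^l\|_{L^\infty}+\|\nabla v^l\|_{L^\infty})$. Then for all $n\ge0$,
\begin{align}
\|Y\cdot\nabla v^n\|_W&\le CL_nA,\label{eq:comm}\\
|\nabla v^n(x)|&\le C\log\bigl(e+A/|Y(x)|\bigr)\qquad\text{wherever }Y(x)\ne0.\label{eq:log}
\end{align}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:cyl}]
Replace $k$ by $k_n$ in \eqref{eq:cyl}. By Lemma \ref{lem:picard} the resulting problem has a global solution whose flow is smooth in $x$ and preserves the measure $d\mu=e^{2x_1}dx$. In Steps 1 and 2 we denote this solution by $X_t,v_t,\omega_t$. Let $L(t)$ be the quantity $L_n$ for $\omega_t$, and let $\Lambda(t)=\int_0^tL$.

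\medskip\noindent\textbf{Step 1: a linear estimate.}
Transport $Y_0$ by setting $Y_t\circ X_t=Y_0\cdot\nabla X_t$. Then
\begin{equation}\label{eq:Y}
Y_t\circ X_t=Y_0+Z_t,\qquad Z_t=\int_0^t(Y_s\cdot\nabla v_s)\circ X_s\,ds .
\end{equation}
For every test function $\phi$ we have $\int\omega_tY_t\cdot\nabla\phi\,d\mu=\int\omega_0Y_0\cdot\nabla(\phi\circ X_t)\,d\mu$. This says that $\dv(Y_t\omega_t)+2\omega_t\re Y_t$, the divergence of $Y_t\omega_t$ with respect to $\mu$, is transported by the flow. Hence
\begin{equation}\label{eq:div}
\dv(Y_t\omega_t)\circ X_t=\dv(Y_0\omega_0)-2\omega_0\re Z_t .
\end{equation}
Write $A(t)=A_W(Y_t,\omega_t)$. Compose \eqref{eq:Y} and \eqref{eq:div} with $X_t^{-1}$, apply \eqref{eq:comp} to $X_s\circ X_t^{-1}$ with $\lambda=\Lambda(t)-\Lambda(s)$, and use \eqref{eq:comm}. This gives
\[
A(t)\le Ce^{2\Lambda(t)}A(0)+C\int_0^te^{2(\Lambda(t)-\Lambda(s))}L(s)A(s)\,ds .
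\]
Suppose first that $\inf W>0$. Then $A$ is locally bounded, since $Y_0$ is bounded and $C^\alpha$ and $X_t^{\pm1}$ have bounded first and second derivatives. Gronwall's inequality for $e^{-2\Lambda}A$ bounds $A(t)$, and \eqref{eq:comp}, \eqref{eq:comm} then bound the integral in \eqref{eq:Y}:
\begin{equation}\label{eq:linear}
A(t)+\|Z_t\|_W\le Ce^{C\Lambda(t)}A(0).
\end{equation}
For a general weight, apply this to the weight $\max(W,\varepsilon)$ and let $\varepsilon\to0$.

\medskip\noindent\textbf{Step 2: the Lipschitz bound.}
Given $x\in M$, take $W=1$ and the field $Y_0$ of Lemma \ref{lem:fields}. Then $A(t)\le Ce^{C\Lambda(t)}$ and $|Y_t(X_t(x))|\ge e^{-\Lambda(t)}$. By \eqref{eq:log},
\[
|\nabla(k_l*\omega_t)(X_t(x))|\le C(1+\Lambda(t))\qquad\text{for all }l.
\]
Since $x$ is arbitrary and $\|k_l*\omega_t\|_{L^\infty}\le C$, we get $L\le C(1+\Lambda)$. Therefore $L(t)+\Lambda(t)\le Ce^{Ct}$, uniformly in $n$.

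\medskip\noindent\textbf{Step 3: the limit.}
Restore the index $n$. The maps $X^n_t$ and their inverses have uniformly bounded displacement and are uniformly Lipschitz on each $[0,T]\times M$. Along a subsequence they converge locally uniformly to mutually inverse Lipschitz maps $X_t$ and $X_t^{-1}$. Then $\omega^n_t\to\omega_t:=\omega_0\circ X_t^{-1}$ off the null set $X_t(\partial D_0)$. Since $k_n\to k$ in $L^1$, the fields $k_n*\omega^n_t$ converge to $v_t:=k*\omega_t$ pointwise, and by Step 2 locally uniformly. Passing to the limit in the integral equation for the flow, we obtain a solution of \eqref{eq:cyl} with the stated bounds on $v_t$.

Now fix $W$, $Y_0$ and $t$. By \eqref{eq:linear} and Step 2, a further subsequence of $Z^n_t$ converges locally uniformly to a field $Z_t$ with the stated bound. By \eqref{eq:Y} we have $(X^n_t\circ\gamma)'=(Y_0+Z^n_t)\circ\gamma$, and \eqref{eq:curves} follows.
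\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:fields}]
Suppose that $x\in B_p(\delta/2)$ for some $p\in\partial D_0$; take $p=x$ if $x\in\partial D_0$. In the coordinates of Definition \ref{def:uniform} let $Y_0=\eta(y)(1+if'(y_1))$, where $\eta$ is a fixed cutoff supported in $B_p(\delta)$ and equal to $1$ on $B_p(\delta/2)$. The graph of $f$ near $p$ is an integral curve of $Y_0$. The field
\begin{equation}\label{eq:graph}
(1+if'(y_1))\one_{\{y_2>f(y_1)\}}=-\nabla^\perp\bigl(y_2-f(y_1)\bigr)_+
\end{equation}
is divergence free, so $\dv(Y_0\omega_0)=\omega_0\,(1+if')\cdot\nabla\eta$ is bounded. For all other $x$, the function $\omega_0$ is constant on $B_x(\delta/2)$, and we let $Y_0$ be a fixed smooth bump supported in this ball with $Y_0(x)=1$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:key}]
Write $v^n=\sum_{l\le n}w^l$ with $w^l=q_l*\omega$. For $j=0,1$, the definition of $\dv(Y\omega)$ gives
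\[
(Y(x)\cdot\nabla)\nabla^jw^l(x)=\int_M\bigl((Y(x)-Y(y))\cdot\nabla\bigr)\nabla^jq_l(x-y)\,\omega(y)\,dy+\bigl(\nabla^jq_l*\dv(Y\omega)\bigr)(x).
\]
From this identity, \eqref{eq:chain} and \eqref{eq:qn} we obtain the first of the bounds
\begin{equation}\label{eq:blocks}
|(Y(x)\cdot\nabla)\nabla^jw^l(x)|\le CAW(x)2^{l(j-\alpha)},\qquad \|\nabla^{j+1}w^l\|_{L^\infty}\le C2^{lj}\qquad(j=0,1).
\end{equation}
The second follows from \eqref{eq:qn} alone.

\medskip\noindent\textbf{Proof of \eqref{eq:log}.}
A $2\times2$ matrix $B$ is controlled by its trace, its antisymmetric part and $B\tau$ for any one unit vector $\tau$, as one sees in the basis $\tau,\tau^\perp$. By \eqref{eq:kn}, $|\dv v^n|+|\curl v^n|\le C$. Taking $\tau=Y(x)/|Y(x)|$ and using \eqref{eq:blocks} with $j=0$, we find
\[
|\nabla v^n(x)|\le C+C\sum_{l\ge0}\min\Bigl(1,\frac{A\,2^{-l\alpha}}{|Y(x)|}\Bigr)\le C\log\Bigl(e+\frac{A}{|Y(x)|}\Bigr).
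\]

\noindent\textbf{Proof of \eqref{eq:comm}.}
Summing \eqref{eq:blocks} with $j=0$ gives $|Y\cdot\nabla v^n|_W\le CA$. Now let $h=|x-x'|\in(0,1]$, and let $p\le n$ be the largest integer with $2^ph\le1$. By the same bound, the terms $Y\cdot\nabla w^l$ with $p<l\le n$ contribute at most $CAW(x)h^\alpha$ in total at each of the points $x,x'$. The remaining terms have the increment
\[
(Y(x')-Y(x))\cdot\nabla v^p(x')+\sum_{l\le p}Y(x)\cdot\bigl(\nabla w^l(x')-\nabla w^l(x)\bigr).
\]
The first term is at most $L_nAW(x)h^\alpha$. For $l\le p$ and $y$ on the segment $[x,x']$, write $Y(x)=Y(y)+(Y(x)-Y(y))$ and use \eqref{eq:blocks} with $j=1$:
\[
|(Y(x)\cdot\nabla)\nabla w^l(y)|\le CAW(x)\bigl(2^{l(1-\alpha)}+h^\alpha2^l\bigr)\le CAW(x)2^{l(1-\alpha)} .
\]
The sum is therefore at most $CAW(x)\,h\,2^{p(1-\alpha)}\le CAW(x)h^\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Apply Theorem \ref{thm:cyl} to the image $D_0\subset M$ of $\Omega_0$, and set $u(t,z)=z\,v_t(\log z)$, $u(t,0)=0$. Then $|\nabla u|\le|v_t|+|\nabla v_t|\le Ce^{Ct}$, and the flow of $u$ is $e^x\mapsto e^{X_t(x)}$. It carries $\Omega_0$ to a bounded symmetric set, whose Biot--Savart velocity is $u$ by \eqref{eq:k}. We thus have a weak solution of \eqref{eq:euler}. By Yudovich's theorem this set is $\Omega_t$, so the image of $\Omega_t$ in $M$ is $D_t=X_t(D_0)$.

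Let $p\in\partial D_0$, and apply \eqref{eq:curves} with $W=1$ to the integral curve $\gamma$ through $p$ given by Lemma \ref{lem:fields}. Then $(X_t\circ\gamma)'$ is bounded in $C^\alpha$. Since $X_t$ is bi-Lipschitz, $|(X_t\circ\gamma)'|$ is bounded below, and $X_t\circ\gamma$ covers all of $\partial D_t$ within a fixed distance of $X_t(p)$. These bounds do not depend on $p$, so $D_t$ is uniformly $C^{1,\alpha}$.
\end{proof}

\section{Global well-posedness for patches with symmetric corners}\label{sec:corners}

\subsection{The geometric setup}

It remains to translate between corners in the plane and ends of curves on the cylinder. By an \emph{arc} we mean a map $z\in C^{1,\alpha}([0,r_0];\CC)$ with $z(0)=0\ne z'(0)$. Its \emph{direction} is $\arg z'(0)$. Let $\mathcal E$ be the class of functions $F$, each defined on some half-line $(-\infty,s_0]$, such that
\[
|F(s)|\le C_Fe^{\alpha s},\qquad |F(s)-F(s')|\le C_Fe^{\alpha s}|s-s'|^\alpha\quad\text{for }|s-s'|\le1 .
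\]
Put $r=e^s$ and $r'=e^{s'}$. Then $|r-r'|\approx r|s-s'|$ if $|s-s'|\le1$, and $|r-r'|\approx\max(r,r')$ otherwise. Hence $F\in\mathcal E$ if and only if $F(\log r)$ is $C^\alpha$ up to $r=0$ and vanishes there.

\begin{lemma}\label{lem:arcs}
\textup{(i)} Near the origin, every arc is the image under $\exp$ of a graph $\{s+if(s):s\le s_0\}$ with $f'\in\mathcal E$, and its direction is $f(-\infty)$.

\textup{(ii)} If $\gamma:(-\infty,s_0]\to\CC$ satisfies $\gamma'-1\in\mathcal E$, then $c=\lim_{s\to-\infty}(\gamma(s)-s)$ exists, and $z(r)=e^{\gamma(\log r)}$ is an arc with direction $\im c$.
\end{lemma}

\begin{proof}
(i) The function $z(r)/r=\int_0^1z'(\lambda r)\,d\lambda$ is $C^\alpha$ and nonzero near $0$. So $|z|'=\re(z'\bar z/|z|)$ is $C^\alpha$ and positive there, and we may take $r=|z|$ as the parameter. Then $z(r)=re^{if(\log r)}$, and $if'(\log r)=rz'(r)/z(r)-1$ is $C^\alpha$ and vanishes at $0$.

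(ii) The function $g(r)=\gamma'(\log r)-1$ is $C^\alpha$ and $O(r^\alpha)$. Hence $c$ exists, and $b(r):=\gamma(\log r)-\log r=c+\int_0^rg(\rho)\,d\rho/\rho$ is $C^\alpha$. So is $z'=e^{b}(1+g)$, and $z'(0)=e^c$.
\end{proof}

\begin{lemma}\label{lem:straight}
Given finitely many arcs $z_j$ with distinct directions $\varphi_j$, there is a $C^{1,\alpha}$ diffeomorphism $\Theta$ of the plane with $\Theta(0)=0$ and $\nabla\Theta(0)=I$ that maps an initial segment of each ray $\{\arg z=\varphi_j\}$ onto an initial piece of $z_j$.
\end{lemma}

\begin{proof}
Rescale the parameters so that $z_j'(0)=e^{i\varphi_j}$, and put $e_j(r)=z_j(r)-re^{i\varphi_j}$. Choose smooth functions $\eta_j$ on the circle with disjoint supports and $\eta_j(\varphi_j)=1$, and let $E(re^{i\varphi})=\sum_j\eta_j(\varphi)e_j(r)$. Then $\nabla E$ is a sum of terms $g(r)b(\varphi)$, where $b$ is smooth and $g$, being $e_j'$ or $e_j/r$, is $C^\alpha$ with $g(0)=0$. Such a term is $C^\alpha$ near the origin, since its increment between $z$ and $z'$ is at most a constant times
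\[
|r-r'|^\alpha+\min(r,r')^\alpha|e^{i\varphi}-e^{i\varphi'}|\lesssim|z-z'|^\alpha .
\]
Also $E=O(r^{1+\alpha})$ and $\nabla E=O(r^\alpha)$. For small $\varepsilon$ the map $\Theta(z)=z+\chi(z/\varepsilon)E(z)$ therefore satisfies $|\nabla\Theta-I|\le1/2$, so it is a $C^{1,\alpha}$ diffeomorphism. For small $r$ we have $\Theta(re^{i\varphi_j})=z_j(r)$.
\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem \ref{thm:A}]
\textbf{Step 1: away from the vertex.}
Near the origin, $\partial\Omega_0$ consists of the images of $2mN$ rays under $\Psi^{-1}$. These are arcs with distinct directions. By Lemma \ref{lem:arcs}(i) and symmetry, the image $D_0\subset M$ of $\Omega_0$ agrees on some half-cylinder $\{x_1<-R\}$ with
\[
\bigcup_{j=1}^N\{f_{2j-1}(x_1)<x_2<f_{2j}(x_1)\},
\]
where $f_j'\in\mathcal E$ and the limits $\theta_j(0):=f_j(-\infty)$ satisfy \eqref{eq:order}. The rest of $\partial D_0$ is compact, so $D_0$ is uniformly $C^{1,\alpha}$. By Theorem \ref{thm:B}, $\Omega_t$ is symmetric and its boundary is $C^{1,\alpha}$ away from the origin. Its image in $M$ is $D_t=X_t(D_0)$, with $X_t$ as in Theorem \ref{thm:cyl}.

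\medskip\noindent\textbf{Step 2: at the vertex.}
Choose smooth $2\pi/m$-periodic functions $\eta_j$ with disjoint supports and $\eta_j=1$ near $\theta_j(0)$. Increase $R$ so that $\eta_j(x_2)=1$ near the graph of $f_j$ over $x_1<-R$. Let $\eta$ be smooth, with $\eta=1$ on $(-\infty,-R-2]$ and $\eta=0$ on $[-R-1,\infty)$, and set
\[
Y_0(x)=\eta(x_1)\Bigl(1+i\sum_j\eta_j(x_2)f_j'(x_1)\Bigr),\qquad W(x)=\min(1,e^{\alpha x_1}).
\]
Near the graphs we can use \eqref{eq:graph}, and off $\partial D_0$ the function $\omega_0$ is locally constant. This gives
\[
\dv(Y_0\omega_0)=\omega_0\Bigl(\eta'(x_1)+\eta(x_1)\sum_j\eta_j'(x_2)f_j'(x_1)\Bigr).
\]
Since $f_j'\in\mathcal E$ and $\eta'$ has compact support, $A_W(Y_0,\omega_0)<\infty$.

Lift the flow to $\CC$ and put $\gamma_j(t,s)=X_t(s+if_j(s))$ for $s\le-R-2$. The curves $s+if_j(s)$ are integral curves of $Y_0$, so \eqref{eq:curves} and $\|Z_t\|_W<\infty$ give
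\[
\partial_s\gamma_j(t,s)-1=if_j'(s)+Z_t(s+if_j(s))\in\mathcal E .
\]
By Lemma \ref{lem:arcs}(ii), $\gamma_j(t,\cdot)$ is asymptotic to a horizontal line $x_2=\theta_j(t)$, and its exponential is an arc with direction $\theta_j(t)$.

The graphs of the $f_j$ lie at positive distance from one another in $M$. So do their images under the bi-Lipschitz map $X_t$, and hence the $\theta_j(t)$ are distinct modulo $2\pi/m$. They are Lipschitz in $t$ because $|v_t|\le C$, so \eqref{eq:order} persists. Moreover, $X_t$ preserves orientation and moves points by at most $Ct$. For $x_1$ sufficiently negative, $D_t$ is therefore the union of the strips between $\gamma_{2j-1}(t,\cdot)$ and $\gamma_{2j}(t,\cdot)$. Apply Lemma \ref{lem:straight} to the $2N$ arcs and their rotations by multiples of $2\pi/m$. Then $\Psi_t=\Theta^{-1}$ maps $\Omega_t$ onto a set that agrees with $S(\theta(t))$ near the origin.

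\medskip\noindent\textbf{Step 3: the angles.}
Let $h_t$ be the $2\pi/m$-periodic indicator function of $\bigcup_l(\theta_{2l-1}(t),\theta_{2l}(t))$. By Step 2, for almost every $y\in M$ we have $\omega_t(\gamma_j(t,s)-y)\to h_t(\theta_j(t)-y_2)$ as $s\to-\infty$. Since $k\in L^1$, dominated convergence lets us take $s\to-\infty$ in
\[
\im\gamma_j(t,s)=f_j(s)+\int_0^t\int_M\im k(y)\;\omega_\tau(\gamma_j(\tau,s)-y)\,dy\,d\tau .
\]
In view of \eqref{eq:P}, the limit is
\[
\theta_j(t)=\theta_j(0)+2\int_0^t\int_0^{2\pi/m}G(\varphi)\,h_\tau(\theta_j(\tau)-\varphi)\,d\varphi\,d\tau ,
\]
which is \eqref{eq:ode}. The right side of \eqref{eq:ode} is Lipschitz in $\theta$, so $\theta(0)$ determines $\theta(t)$. If $N=1$, the evenness of $G$ gives $\dot\theta_1=\dot\theta_2=2\int_0^\zeta G$. Thus $\zeta$ is constant, and evaluating the integral gives \eqref{eq:speed}.
\end{proof}

\begin{remark*}
The system \eqref{eq:ode} describes the jumps of a solution of $\partial_th+2H\partial_\varphi h=0$, $H''+4H=h$, the equation for homogeneous vorticity found in \cite{EJ}. In Section 4.4 of the arXiv version of \cite{SVP1}, this system is written out with a kernel of the form $c_1|\sin(m\varphi/2)|+c_2$. The Green function \eqref{eq:G} has that form only when $m=4$, so the explicit formulas there differ from \eqref{eq:ode} for other $m$.
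\end{remark*}

\appendix

\section{The regularized problem}

\begin{lemma}\label{lem:picard}
Let $|\omega_0|\le1$ and $n\ge0$. With $k_n$ in place of $k$, the system \eqref{eq:cyl} has a global solution. The maps $X_t$ are smooth diffeomorphisms that preserve $e^{2x_1}dx$, and each spatial derivative of $X_t^{\pm1}$ is bounded on $[0,T]\times M$ for every $T$.
\end{lemma}

\begin{proof}
For $U$ in the Banach space $C_b(M;\CC)$ of bounded continuous functions, put
\[
V[U](x)=\int_Mk_n(x-y-U(y))\,e^{-2\re U(y)}\,\omega_0(y)\,dy .
\]
Since $k_n$ and its derivatives decay exponentially, $V[U]$ has bounded derivatives of all orders, and the map $U\mapsto V[U]\circ(\mathrm{id}+U)$ is Lipschitz on bounded subsets of $C_b$. Picard's theorem gives a local solution of $\partial_tU_t=V[U_t]\circ(\mathrm{id}+U_t)$ with $U_0=0$.

Then $X_t=\mathrm{id}+U_t$ is the flow of the smooth field $v_t=V[U_t]$. By \eqref{eq:kn} we have $\dv v_t=-2\re v_t$, so Liouville's formula gives $\det\nabla X_t=e^{-2\re U_t}$. Hence $X_t$ preserves $e^{2x_1}dx$, and a change of variables shows that $v_t=k_n*(\omega_0\circ X_t^{-1})$. In particular $\|\nabla^jv_t\|_{L^\infty}\le\|\nabla^jk_n\|_{L^1}$ for all $j\ge0$. The case $j=0$ shows that the solution is global, and the other cases bound the derivatives of $X_t^{\pm1}$.
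\end{proof}

\end{document}
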